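# A short proof of the weighted estimates for the $\bar\partial$-Neumann operator on intersections of strictly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ehsani's weighted Sobolev estimates for the $\bar\partial$-Neumann operator on an intersection of two strictly pseudoconvex domains in $\mathbb C^2$. We multiply the solution by a power of one defining function and extend it by zero to the other domain, which is smooth. Kohn's theorem then gains half a derivative for each power of the weight, and one Green's identity starts the induction. The same proof covers every dimension, any number of domains and any Hermitian metric, without transversality.

## 1. The result

Let $\Omega_i=\{\rho_i<0\}$, $1\le i\le m$, be bounded strictly pseudoconvex domains in $\mathbb C^n$ with defining functions $\rho_i\in C^\infty(\mathbb C^n)$, where $m,n\ge2$. Put $\Omega=\bigcap_i\Omega_i$. Fix any smooth Hermitian metric on $\mathbb C^n$. Let $N$ be the inverse of $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on $(0,q)$-forms on $\Omega$, $1\le q\le n$.

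Write $\|\cdot\|_{t,V}$ for the norm of the Sobolev space $W^t(V)$, defined by restriction from $\mathbb C^n$. On Lipschitz domains, and so on transversal intersections, this agrees with the other usual definitions. For a smooth weight $w$ and an integer $s\geq 0$, the weighted norms of [E] are

$$\|f\|_{W^{\alpha,s}(\Omega,w,2)}=\sum_{l=0}^s\|w^{2l}f\|_{\alpha+l,\Omega}.$$

Every estimate below includes the assertion that its left side is finite when its right side is.

### Previous results

For a single smooth domain, $N$ gains one derivative (Kohn [K]). For piecewise smooth strictly pseudoconvex domains, subelliptic $1/2$-estimates are due to Henkin, Iordan and Kohn [HIK] and to Michel and Shaw [MS]. Straube [S] proved subellipticity for piecewise finite type, and Engliš [En] proved local estimates at smooth boundary points of nonsmooth domains.

Estimates of all orders up to the corner are due to Ehsani [E]. He takes $n=m=2$ and $q=1$, assumes $\partial\rho_1\wedge\partial\rho_2\ne0$ along the corner, and works with a metric adapted to it. His Main Theorem is

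$$\|Nf\|_{W^{1/2,s}(\Omega,\rho_1\rho_2,2)}\lesssim\sum_{j=1}^2\|f\|_{W^{0,s}(\Omega,\rho_j,2)}.\tag{1}$$

His Theorem 10.1 allows $\rho_1$ or $\rho_2$ in place of $\rho_1\rho_2$ on the left.

His proof is the only one I know of. Building on two companion papers, it expands the Poisson and Green operators at the corner and computes the Dirichlet-to-Neumann operator to order zero. It then proves microlocal weighted a priori estimates on the boundary and regularizes them.

### What is new

**Theorem.** *Let $w_j=\prod_{i\ne j}(-\rho_i)$. For each $j$ and each integer $s\ge0$ there is a constant $C$ such that, for all $f\in L^2_{(0,q)}(\Omega)$,*

$$\sum_{k=0}^{2s+1}\|w_j^kNf\|_{(k+1)/2,\Omega}\le C\sum_{l=0}^s\|w_j^{2l}f\|_{l,\Omega}.\tag{2}$$

For $m=2$ we have $w_1=-\rho_2$ and $w_2=-\rho_1$. The terms with even $k$ then give

$$\|Nf\|_{W^{1/2,s}(\Omega,\rho_j,2)}\lesssim\|f\|_{W^{0,s}(\Omega,\rho_j,2)}\qquad(j=1,2).$$

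This implies Theorem 10.1 of [E]. It also implies (1), because multiplication by a smooth function is bounded on $W^t(\Omega)$. The terms with odd $k$ say more: one further power of the weight gives a gain of a full derivative. Each weight is treated separately, and nothing is assumed about how the boundaries meet.

The main contribution is the proof, which consists of a product rule, a Green's identity and an induction. Its only inputs are Hörmander's $L^2$ theorem and classical estimates on *smooth* domains. It uses no result of [E]. It also reproves, rather than quotes, the Michel–Shaw estimate $N:L^2\to W^{1/2}$.

Several devices are borrowed. Using the Morrey–Kohn boundary term on smooth subdomains and passing to a weak limit follows [MS]; see also [HIK, S]. Moving a form to one of the intersecting domains by a cutoff appears in work on compactness [FS, CZ], and a cutoff singular at the corner appears in [AS]. The harmonic sum $\delta$ below is a familiar way to round corners.

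## 2. Classical facts

On a bounded pseudoconvex open set $V$, let $D=D_V=\bar\partial+\bar\partial^*$ act on $\bigoplus_{p=0}^nL^2_{(0,p)}(V)$, with domain $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. It is self-adjoint, $D^2=\Box$, and $\bar\partial h\perp\bar\partial^*h$.

Inner products and adjoints refer to the fixed metric. Explicit integrals and gradients are Euclidean. We write $\partial_a=\partial/\partial z_a$, and $\bar\nabla h$ for the collection of all $\bar\partial_a$-derivatives of the coefficients of $h$.

**(A) Hörmander's theorem** [H]. The kernel of $D$ consists of the holomorphic $L^2$ functions. Let $P$ be the orthogonal projection onto it, so $P$ annihilates forms of positive degree. On $(\ker D)^\perp$, the operator $D$ has a bounded inverse $G$, which we extend by $GP=0$. Thus

$$GD=I-P,\qquad PD=0\qquad\text{on }\operatorname{Dom}D,$$

and $N=G^2$ in positive degree. The norm of $G$ is bounded uniformly for $V$ in a fixed ball. All this follows from the solvability of $\bar\partial$ with uniform $L^2$ bounds, which does not depend on the metric.

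**(B) Kohn's theorem** ([K], [FK], [CS, §§5.2–5.3]). If $V$ is smoothly bounded and strictly pseudoconvex, then

$$\|Gh\|_{t+1/2,V}+\|Ph\|_{t,V}\lesssim\|h\|_{t,V}\qquad(t\ge0).$$

**(C) The Morrey–Kohn inequality.** Let $V=\{r<0\}$ be smoothly bounded and contained in a fixed ball. Suppose $0<|\nabla r|\le M$ and $(\partial_a\bar\partial_br)\ge M^{-1}I$ on $bV$. Then every $h\in C^\infty(\overline V)\cap\operatorname{Dom}D$ of positive degree satisfies

$$\int_V|\bar\nabla h|^2+\int_{bV}|h|^2\le C\int_V\big(|Dh|^2+|h|^2\big),$$

where $C$ depends only on $M$, the ball and the metric.

**(D) The trace inequality.** If $V$ is smoothly bounded with defining function $\rho$, then

$$\|h\|_{1/2,V}^2\lesssim\int_V\big(|h|^2+|\rho|\,|\nabla h|^2\big)\qquad(h\in W^1_{\rm loc}(V)).$$

The appendix derives these formulations of (B)–(D) from the usual textbook ones.

## 3. Proof of the theorem

### 3.1. Notation

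Changing the defining functions replaces the norms in (2) by equivalent ones. We may therefore take each $\rho_i$ strictly plurisubharmonic on $\overline\Omega_i$. Put $x_i=-\rho_i$ and $\sigma=\sum_iw_i$, and define on $\Omega$

$$\theta_i=\frac{w_i}{\sigma},\qquad \delta=\Big(\sum_i\frac1{x_i}\Big)^{-1}.$$

For two domains, $\theta_1=x_2/(x_1+x_2)$ and $\delta=x_1x_2/(x_1+x_2)$.

We have $\sum_i\theta_i=1$, and $\delta=x_i\theta_i$ for every $i$. Moreover,

$$\nabla\delta=\sum_i\theta_i^2\nabla x_i,\qquad
\operatorname{Hess}(-\delta)=\sum_i\theta_i^2\operatorname{Hess}\rho_i+2\sum_ix_i\,\nabla\theta_i\otimes\nabla\theta_i.\tag{3}$$

To get the second formula, differentiate the first and use $\theta_i\nabla x_i=\nabla\delta-x_i\nabla\theta_i$ and $\sum_i\nabla\theta_i=0$. Since $\nabla\delta$ is bounded and $\delta\to0$ at $b\Omega$, the extension of $\delta$ by zero is Lipschitz on $\mathbb C^n$.

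Fix $j$, and write $U=\Omega_j$, $w=w_j$ and $\theta=\theta_j$. Put $u=Nf$ and $v=D_\Omega u$. Then $u,v\in\operatorname{Dom}D_\Omega$ and $D_\Omega v=f$. By (A), the $L^2$ norms of $u$ and $v$ are bounded by a constant times that of $f$.

**Convention.** Forms defined on $\Omega$ are extended by zero, and $\|\cdot\|_t$ means $\|\cdot\|_{t,U}$.

### 3.2. Moving the problem to the smooth domain

For a real function $\phi$ on $\Omega$, let

$$c_\phi h=\bar\partial\phi\wedge h-(\bar\partial\phi\wedge{})^*h.$$

This is a pointwise operation, linear in $\nabla\phi$ with smooth coefficients.

**Lemma 1.** *Let $V\supset\Omega$ be a bounded pseudoconvex open set. Let $\phi\in C^\infty(\Omega)$ be positive and bounded, with bounded gradient, and suppose $\phi\to0$ at every point of $V\cap b\Omega$. If $h\in\operatorname{Dom}D_\Omega$, then $\phi h\in\operatorname{Dom}D_V$ and*

$$D_V(\phi h)=\phi D_\Omega h+c_\phi h.$$

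*Proof.* Let $\phi_\varepsilon=(\phi-\varepsilon)_+$ on $\Omega$, extended by zero. It is locally Lipschitz on $V$ and vanishes near $V\setminus\Omega$. Hence $\bar\partial(\phi_\varepsilon h)=\phi_\varepsilon\bar\partial h+\bar\partial\phi_\varepsilon\wedge h$ on $V$. By dominated convergence the same holds with $\phi$ in place of $\phi_\varepsilon$.

If $\psi\in\operatorname{Dom}\bar\partial_V$, then $\phi\psi|_\Omega\in\operatorname{Dom}\bar\partial_\Omega$, and so

$$(\phi h,\bar\partial\psi)_V=\big(h,\bar\partial(\phi\psi)-\bar\partial\phi\wedge\psi\big)_\Omega=\big(\phi\bar\partial^*h-(\bar\partial\phi\wedge{})^*h,\psi\big)_\Omega .$$

This is the required statement for $\bar\partial^*$. ∎

We use the lemma twice. First take $\phi=\delta$, with $V$ a large ball. The forms $\delta u$ and $\delta v$ have compact support in $V$, and $D$ is elliptic. Therefore

$$\|\delta u\|_1+\|\delta v\|_1\lesssim\|f\|_0.\tag{4}$$

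Next take $V=U$, and let $\phi$ be $w\theta$ or $w^k$ with $k\ge1$. These satisfy the hypotheses, because $w=0$ on $U\cap b\Omega$ and

$$\nabla(w\theta)=\nabla(w^2/\sigma)=2\theta\,\nabla w-\theta^2\,\nabla\sigma.\tag{5}$$

The lemma gives

$$D_U(\phi u)=\phi v+c_\phi u,\qquad D_U(\phi v)=\phi f+c_\phi v.$$

Let $G$ and $P$ be the operators of $U$. We have $P(\phi u)=0$ since $q\ge1$. Applying $P$ to the first equation gives $P(\phi v)=-P(c_\phi u)$. Applying $G$ to both equations now yields

$$\phi v=G(\phi f+c_\phi v)-P(c_\phi u),\qquad \phi u=G(\phi v+c_\phi u).$$

By (B), for every $t\ge0$,

$$\|\phi u\|_{t+1}+\|\phi v\|_{t+1/2}\lesssim\|\phi f\|_t+\|c_\phi v\|_t+\|c_\phi u\|_{t+1/2}.\tag{6}$$

With $\phi=w^k$ this will be the inductive step. We cannot start at $\phi=w$, since the extension of $u$ by zero need not lie in $W^{1/2}(U)$. We start instead at $\phi=w\theta$. By (5), this requires the following lemma.

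### 3.3. The starting estimate

**Lemma 2.** $\ \|\theta u\|_{1/2}+\|\theta^2u\|_{1/2}\lesssim\|f\|_0$.

*Proof.* By density we may assume $f\in C_c^\infty(\Omega)$. We first prove

$$\int_\Omega\big(\delta|\nabla u|^2+x_j|\nabla\theta|^2|u|^2\big)\lesssim\|f\|_0^2.\tag{7}$$

For a regular value $\varepsilon>0$ of $\delta$, put $r=\varepsilon-\delta$ and $V_\varepsilon=\{r<0\}\Subset\Omega$. By (3) and $\sum_i\theta_i^2\ge1/m$, the hypotheses of (C) hold with $M$ independent of $\varepsilon$. By (3) again, $|\nabla r|$ is uniformly bounded on $\Omega$, and

$$\Delta r\ge2x_j|\nabla\theta|^2.\tag{8}$$

Let $u_\varepsilon=N_{V_\varepsilon}f$, which is smooth on $\overline V_\varepsilon$ by (B). Let $g$ be any one of its coefficients. Multiply the identity

$$\sum_a\big(|\partial_ag|^2-|\bar\partial_ag|^2\big)=\tfrac14\Delta|g|^2-2\operatorname{Re}\sum_a\partial_a(\bar g\,\bar\partial_ag)$$

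by $-r$ and integrate by parts:

$$\int_{V_\varepsilon}\Big(|r|\sum_a|\partial_ag|^2+\tfrac14|g|^2\Delta r\Big)
=\tfrac14\int_{bV_\varepsilon}|g|^2|\nabla r|
+\int_{V_\varepsilon}\sum_a\Big(|r|\,|\bar\partial_ag|^2-2\operatorname{Re}\big(\bar g\,\partial_ar\,\bar\partial_ag\big)\Big).$$

By (C) and (A), the right side and $\int_{V_\varepsilon}|\bar\nabla g|^2$ are at most $C\|f\|_0^2$, uniformly in $\varepsilon$. With (8) this gives

$$\int_{V_\varepsilon}\big((\delta-\varepsilon)|\nabla u_\varepsilon|^2+x_j|\nabla\theta|^2|u_\varepsilon|^2\big)\le C\|f\|_0^2.\tag{9}$$

Let $\varepsilon\to0$ through regular values. Consider $u_\varepsilon$ and $Du_\varepsilon$, together with their images under $\bar\partial$ and $\bar\partial^*$, all computed on $V_\varepsilon$ and extended by zero. By (A) they are bounded in $L^2(\Omega)$, so they converge weakly along a subsequence.

A relation $\bar\partial h_\varepsilon=h'_\varepsilon$ passes to the limit by testing against smooth compactly supported forms. A relation $\bar\partial^*h_\varepsilon=h'_\varepsilon$ passes to the limit by testing against forms in $\operatorname{Dom}\bar\partial_\Omega$, since these restrict to $\operatorname{Dom}\bar\partial_{V_\varepsilon}$. So the limit $u'$ of $u_\varepsilon$ lies in $\operatorname{Dom}D_\Omega^2$ and satisfies $D_\Omega^2u'=f$. Hence $u'=u$. Now (7) follows from (9) by weak lower semicontinuity on relatively compact subsets of $\Omega$.

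Finally, by (4), $\theta u=\delta u/x_j$ lies in $W^1_{\rm loc}(U)$. So does $\theta^2u$, since $\delta/x_j$ is locally Lipschitz on $U$. Both forms vanish outside $\Omega$, so their gradients vanish almost everywhere there. On $\Omega$ we have $x_j\theta^2\le\delta$, and therefore

$$x_j|\nabla(\theta^\nu u)|^2\le2\delta|\nabla u|^2+8x_j|\nabla\theta|^2|u|^2\qquad(\nu=1,2).$$

The lemma follows from (7) and from (D) on $U$. ∎

### 3.4. The induction

Let $F=\sum_{l=0}^s\|w^{2l}f\|_{l,\Omega}$, which we assume finite.

**The data.** We first check that extension by zero does not harm the data:

$$\|w^{2l}f\|_l\lesssim F\qquad(0\le l\le s).\tag{10}$$

Since $w>0$ on $\Omega$, we have $f\in W^s_{\rm loc}(\Omega)$. By Leibniz's rule, on $\Omega$,

$$w^{2l}|\nabla^lf|\lesssim|\nabla^l(w^{2l}f)|+\sum_{i<l}w^{l+i}|\nabla^if|.$$

As $w^{l+i}\lesssim w^{2i}$ for $i\le l$, induction gives $\|w^{2l}\nabla^lf\|_{0,\Omega}\lesssim F$ for $l\le s$.

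For $l\ge1$, the form $(w-\varepsilon)_+^{2l}f$ vanishes near $U\setminus\Omega$. On $\Omega$ its derivatives of order at most $l$ are bounded by $C\sum_{i\le l}w^{l+i}|\nabla^if|$, uniformly in $\varepsilon$. So its $W^l(U)$ norm is at most $CF$, and letting $\varepsilon\to0$ proves (10). The case $l=0$ is trivial.

**The term $k=0$ of (2).** We have $u=\sum_i\theta_iu$. Lemma 2, applied to each index $i$, gives $\|u\|_{1/2,\Omega}\lesssim\|f\|_0$.

For $k\ge1$ put

$$E_k=\|w^ku\|_{(k+1)/2}+\|w^kv\|_{k/2}.$$

It remains to show that $E_k\lesssim F$ for $1\le k\le2s+1$.

**The case $k=1$.** Take $\phi=w\theta$ and $t=0$ in (6). By (5), $c_\phi u$ is a combination of $\theta u$ and $\theta^2u$ with smooth coefficients. Lemma 2 therefore gives

$$\|w\theta u\|_1+\|w\theta v\|_{1/2}\lesssim\|f\|_0.$$

On $\Omega$,

$$w=\sum_iw\theta_i=w\theta+\delta\sum_{i\ne j}\frac{w}{x_i}.$$

The last sum is a polynomial in the $x_i$, hence smooth; it equals $1$ when $m=2$. Together with (4), this gives $E_1\lesssim\|f\|_0$.

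**The cases $2\le k\le2s+1$.** Take $\phi=w^k$ and $t=(k-1)/2$ in (6). Since $c_\phi=kw^{k-1}c_w$ and $c_w$ is smooth,

$$E_k\lesssim\|w^kf\|_{(k-1)/2}+E_{k-1}.$$

Let $l=\lfloor k/2\rfloor$. Then $l\le s$, $2l\le k$ and $(k-1)/2\le l$. So $\|w^kf\|_{(k-1)/2}\lesssim\|w^{2l}f\|_l\lesssim F$ by (10).

By induction $E_k\lesssim F$. Restricting from $U$ to $\Omega$ proves (2). ∎

## Appendix. The formulations of (B), (C) and (D)

These are standard reductions on a smoothly bounded domain $V$, included so that the inputs can be checked against the textbooks.

**(B).** For a Hermitian metric and forms of positive degree, Kohn's theorem is usually stated as

$$\|h\|_{1/2}\lesssim\|Dh\|_0\quad(h\in\operatorname{Dom}D),\qquad
\|Nh\|_{k+1}+\|DNh\|_{k+1/2}\lesssim\|h\|_k\quad(k=0,1,\dots),$$

with norms on $V$ [CS, §§5.2–5.3]. In positive degree $G=DN$ and $P=0$. By density and interpolation, it remains only to treat smooth functions $h$ and integers $t=k$.

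For such $h$, the $(0,1)$-form $\gamma=Gh=N\bar\partial h$ is smooth, and

$$\|\gamma\|_k\lesssim\|h\|_k,\qquad D\gamma=\bar\partial^*\gamma=h-Ph.$$

Let vector fields act on forms through a connection which, near $bV$, preserves the forms with no normal component. If $T$ is tangent to $bV$, then $T$ preserves $C^\infty(\overline V)\cap\operatorname{Dom}D$, and $[D,T]$ has order one.

Add to each $\partial_a$ a $(0,1)$-field so that the sum $Y_a$ is tangent to $bV$. Since $Ph$ is holomorphic,

$$\partial^\alpha Ph=Y^\alpha Ph=Y^\alpha h-[Y^\alpha,\bar\partial^*]\gamma-\bar\partial^*Y^\alpha\gamma.$$

The projection $P$ fixes the left side and annihilates the last term. Taking $|\alpha|\le k$ gives $\|Ph\|_k\lesssim\|h\|_k$.

Because $D$ is elliptic, each first derivative of a form $\eta$ is a smooth combination of $\eta$, $D\eta$ and finitely many $T_i\eta$, with the $T_i$ tangent to $bV$. Apply the inductive hypothesis to the $T_i\eta$, starting from the $1/2$-estimate. This gives, for every $k$,

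$$\|\eta\|_{k+1/2}\lesssim\|D\eta\|_k+\|\eta\|_k$$

for smooth $(0,1)$-forms $\eta\in\operatorname{Dom}D$. With $\eta=\gamma$ we get $\|Gh\|_{k+1/2}\lesssim\|h\|_k$.

**(C).** If $X=\sum X^a\partial_a$ is smooth on $\overline V$ and $Xr=0$ on $bV$, Morrey's identity [CS, §4.3] reads

$$\int_V\sum_{a,b}\bar\partial_bX^a\,\overline{\bar\partial_aX^b}
+\int_{bV}\frac{1}{|\nabla r|}\sum_{a,b}(\partial_a\bar\partial_br)X^a\overline{X^b}
=\int_V\Big|\sum_a\partial_aX^a\Big|^2.$$

Choose a smooth orthonormal frame $L_1,\dots,L_n$ of $(1,0)$-fields on $\mathbb C^n$. Let $h_J$ be the antisymmetric coefficients of the $(0,q)$-form $h$ in this frame. The boundary condition says that $X_K=\sum_ih_{iK}L_i$ satisfies $X_Kr=0$ on $bV$ for each increasing multi-index $K$ of length $q-1$.

Sum the identity over $K$. The first integrand becomes

$$\sum_K\sum_{i,k}\bar L_kh_{iK}\,\overline{\bar L_ih_{kK}}+R
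=\sum_{J,i}|\bar L_ih_J|^2-|\bar\partial h|^2+R',$$

where $|R|+|R'|\le C(|h||\bar\nabla h|+|h|^2)$. The boundary integrand is at least $cM^{-2}|h|^2$. The right integrand is at most $C(|\bar\partial^*h|^2+|h|^2)$. The constants depend only on the frame on the fixed ball. Absorbing $|h||\bar\nabla h|$ gives (C).

**(D).** After localizing and flattening the boundary, $V=\{y_1>0\}$ and $h$ has bounded support. On $V\times(0,\infty)$, the function $H(y,\tau)=h(y+\tau e_1)$ has squared $W^1$ norm at most $C\int_Vy_1(|h|^2+|\nabla h|^2)$. Its trace at $\tau=0$ is $h$, so (D) follows from the trace theorem.
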